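\documentclass[aps,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal N}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\begin{document}

\title{Thermal equilibrium hides the neutrino's path without a localized detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference between neutrino mass eigenstates is usually justified by assuming
that the struck particle is localized well within an oscillation length. We remove
this assumption for a detector in thermal equilibrium with arbitrary internal
forces. In Lipkin's which-path setting, the final states left by two neutrinos whose
momenta differ by $q$ have fidelity at least $\exp(-q^2/8Mk_BT)$, where $M$ is the
mass of the struck nucleus. The ideal gas attains this value. We then include
energy conservation and the finite speed of the neutrino. Up to an exponentially
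small remainder, the detector acts as a statistical mixture of detectors in which
the nucleus is strictly confined, to about $20$~nm in water. Two masses can be
distinguished with a probability advantage of at most about $q\sigma/\hbar$, where
$\sigma^2=\hbar^2/4Mk_BT+k_BT\tau^2/M$ and $\tau$ is the coherence time of the
beam. This length is optimal. All counting rates are averages of the ordinary
oscillation probability with nonnegative weights, with an explicit error bound.
\end{abstract}

\maketitle

\section{The Basic Quantum Mechanics of a Warm Detector}

\subsection{Coherence and the localization condition}

Neutrinos of different mass can interfere only if the apparatus keeps no record of
the mass \cite{Kayser}. In a stationary experiment the interfering waves have the
same energy and different momenta \cite{Stod,Lip}. Lipkin \cite{Lip} treated the
masses as the paths of a which-path experiment. For a momentum difference $q$ he
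found that the overlap of the final detector states is
\begin{equation}\label{lip}
\langle e^{iqX}\rangle\approx 1-\tfrac12 q^2\langle X^2\rangle ,
\end{equation}
where $X$ is the position of the struck particle. Coherence then follows if
$q^2\langle X^2\rangle\ll1$. His later papers make this confinement the
basis of the phenomenon \cite{Lip2}.

Two things are missing. In a liquid or a gas the equilibrium distribution of $X$
fills the tank, so (\ref{lip}) only measures the tank. Also, the sum over final
states behind (\ref{lip}) ignores the information carried by their energy.

Later treatments replace the tank by a microscopic length. In field theory this is
the width of a bound state or wave packet assigned to the external particles
\cite{QFT}. The resulting localization condition is assumed, or is checked against
estimated mean free paths, interatomic spacings or nuclear sizes, and the right
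choice is disputed \cite{AS,Widths}. The closest result is that of Dobrev, Melnikov
and Schwetz \cite{DMS}. They allow general Wigner functions for particles with free
kinematics and obtain a rate that factorizes at leading order. Their condition that
the momentum spread exceed $q$ already points to the thermal wavelength for a
Maxwell gas. They do not treat the forces in the medium dynamically or bound the
remainder.

\subsection{Temperature in place of localization}

We show that no localization need be assumed and no forces need be known. Put
$\hbar=k_B=1$ and $\beta=1/T$. For a nucleus of mass $M$ and a beam of coherence
time $\tau$, define
\begin{equation}\label{scales}
\lambda^2=\frac{\beta}{4M},\qquad v^2=\frac1{\beta M},\qquad
\sigma^2=\lambda^2+v^2\tau^2 .
\end{equation}
The first two quantities are the thermal wavelength and the thermal velocity.
Four results are proved.
\begin{enumerate}
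\item In the setting of (\ref{lip}) the fidelity of the final states is at least
$e^{-q^2\lambda^2/2}$. This is optimal for every $q$.
\item With energy conservation included, the detector is exponentially close to a
mixture of strictly confined detectors.
\item The which-path information is controlled by $q\sigma$ in place of
$q\langle X^2\rangle^{1/2}$, and $\sigma$ cannot be lowered.
\item Counting rates factorize, with nonnegative weights and an explicit error.
\end{enumerate}

That an ideal gas is a mixture of thermal wave packets is well known
\cite{Packets}. Locality bounds for the unnormalized operator $e^{-\beta H}$ and
for low-energy dynamics are given in Ref.~\cite{OYL}. Here we need a statement
about the normalized, energy-resolved state, with constants that are the same for
all interactions.

\subsection{The thermal detector approximation}

As in Ref.~\cite{Lip}, an event is assigned to one labeled target particle, here a
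nucleus. Let $X$ be its coordinate along the beam and $P$ the conjugate momentum.
Hard walls restrict $X$ to an interval of length $\ell$. Before the event the whole
detector has the Hamiltonian and state
\begin{equation}\label{H}
H=\frac{P^2}{2M}+W,\qquad \rho=Z^{-1}e^{-\beta H},\qquad Z=\tr e^{-\beta H}<\infty .
\end{equation}
The operator $W$ is self-adjoint, bounded below and commutes with $X$, and the sum
is a sum of quadratic forms. Otherwise $W$ is arbitrary. It contains the transverse
motion, all other particles and all forces, so it can describe a crystal, a liquid
or a gas. The weak interaction acts to first order at the point $X$. As usual, the
dependence of its vertex on the neutrino mass is neglected.

\section{The Analog with the Debye--Waller Factor}

The overlap (\ref{lip}) has the form of a Debye--Waller amplitude \cite{DW}. In a
mixed state such an amplitude can be small for two reasons. The target may have
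recorded the momentum transfer, or we may simply not know where the target was.
Only the first is which-path information. It is measured by the fidelity and the
distinguishability of the two final states,
\begin{equation}\label{FD}
F=\|\sqrt{\rho_1}\sqrt{\rho_2}\|_1,\qquad D=\tfrac12\|\rho_1-\rho_2\|_1 .
\end{equation}
The best measurement identifies one of two equally likely paths with probability
$(1+D)/2$, and $D\le\sqrt{1-F^2}$ \cite{Fid}. In the setting of (\ref{lip}) the two
final states are, up to a common isometry, $\rho$ and $e^{iqX}\rho e^{-iqX}$. Their
fidelity is never smaller than $|\langle e^{iqX}\rangle|$, and it can be much
larger.

\medskip\noindent{\bf Result 1.} {\it For all $W$, $\ell$ and $q$,}
\begin{equation}\label{R1}
F(\rho,e^{iqX}\rho e^{-iqX})\ \ge\ e^{-q^2\lambda^2/2}=e^{-q^2/8MT}.
\end{equation}

\noindent{\it Proof.} Let $H_q=e^{iqX}He^{-iqX}=(P-q)^2/2M+W$. Then
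$\frac12(H+H_q)=H_{q/2}+q^2/8M$. The Golden--Thompson inequality
$\tr e^{-A}e^{-B}\ge\tr e^{-A-B}$, valid for semibounded operators \cite{GT}, gives
\[
F\ge Z^{-1}\tr e^{-\beta H/2}e^{-\beta H_q/2}
\ge Z^{-1}e^{-\beta q^2/8M}\tr e^{-\beta H_{q/2}} .
\]
The last trace is $Z$, since $H_{q/2}$ is unitarily equivalent to $H$.
\hfill$\square$

\medskip
This short argument settles the case in which the final energy carries no
information. The rest of the paper treats the case in which it does.

\section{Which Path, or Only Which Place?}

\subsection{What an energy-conserving detector can record}

Let the neutrino wave of the detected flavor be
$\psi(t,x)=(2\pi)^{-1/2}\int dE\,e^{-iEt}\psi_E(x)$. Let $\ket i$ be the
eigenstates of $H$, with energies $E_i$ and thermal weights $\rho_i$. The first-order
amplitude for reaching final states of total energy $\epsilon$ is
$V(\epsilon)\psi_{\epsilon-E_i}(X)\ket i$. Here $V(\epsilon)$ contains the vertex
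and all final-state interactions.

For a stationary beam there is no coherence between different $\epsilon$
\cite{Stod,Lip}. The final state is therefore
$V(\epsilon)\N(\epsilon)V(\epsilon)^\dagger$, where
\begin{equation}\label{N}
\N(\epsilon)=\sum_i\rho_i\,\psi_{\epsilon-E_i}(X)\ket i\bra i
\psi_{\epsilon-E_i}(X)^\dagger .
\end{equation}
Everything that the lepton and the detector can learn about the neutrino is contained
in $\N$. A class $k$ of events has the yield
\begin{equation}
n_k=\int d\epsilon\,\tr R_k(\epsilon)\N(\epsilon),\qquad R_k(\epsilon)\ge0 ,
\end{equation}
with $R_k$ independent of the neutrino masses.

From now on, traces and norms include the integral over $\epsilon$. We write
$\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm,
so that $\|BB'^\dagger\|_1\le\|B\|_2\|B'\|_2$. We define $F$ and $D$ by applying
(\ref{FD}) to $\N$. If the largest possible total yield is $\Gamma$, in the sense
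that $\sum_kR_k(\epsilon)\le\Gamma$, then any two beams obey
\begin{equation}\label{yield}
\sum_k|n_k-n_k'|\le\Gamma\,\|\N-\N'\|_1 .
\end{equation}

It is useful to factor $\N=BB^\dagger$, with
\begin{equation}\label{B}
B(\epsilon)=\int\frac{dt}{\sqrt{2\pi}}\,e^{i\epsilon t}\,\psi(t,X)\,U_t,\qquad
U_t=e^{-iHt}\rho^{1/2}.
\end{equation}
By Plancherel's theorem, Hilbert--Schmidt norms can then be computed as integrals
over $t$.

The basic beam is a \emph{line}
\begin{equation}\label{line}
\psi(t,x)=e^{i(px-E_0t)}f(t-x/c),\qquad f(t)=(2\pi\tau^2)^{-1/4}e^{-t^2/4\tau^2}.
\end{equation}
Its energy spectrum is Gaussian with standard deviation $\delta=1/2\tau$, its group
velocity is $c$, and $\tr\N=1$. The limit $c=\infty$ neglects retardation.

Equation (\ref{N}) is linear in the energy spectrum. A broad beam can therefore be
treated as a mixture of lines, and a line as a mixture of narrower lines. Replacing
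a spectrum by such a mixture changes $\N$ by at most the $L^1$ distance between the
two spectra.

Two simplifications follow from (\ref{N}). The carrier $e^{i(px-E_0t)}$ only shifts
$\epsilon$ and conjugates $\N$ with $e^{ipX}$. Delaying the packet multiplies
$\psi_E$ by a phase independent of $x$, and leaves $\N$ unchanged. Hence for
\emph{every} point $z$ the line without its carrier gives $\N=B_zB_z^\dagger$,
where $B_z$ is the Fourier transform of
\begin{equation}\label{Bz}
f\bigl(t-(X-z)/c\bigr)\,U_t .
\end{equation}
We may thus reset the clock separately in each part of the detector. This freedom is
what removes the detector size from the leading terms of the bounds.

\subsection{A toy model: the ideal gas}

Take $W=0$, $c=\infty$ and $\ell\to\infty$. The initial momentum $k$ is Gaussian
with variance $M/\beta$. The deviation $u$ of the neutrino energy from $E_0$ is
Gaussian with variance $\delta^2$. An ideal detector measures the total momentum
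and energy of the products. Up to constants these are
\[
k+q\qquad\mbox{and}\qquad u+k^2/2M .
\]
Compare the shifts $\pm q/2$ at total momentum $P$. The momentum distributions
contribute an overlap $e^{-\beta q^2/8M}$. The energy distributions are displaced by
$qP/M$ and contribute $e^{-(qP/M)^2/8\delta^2}$. Averaging over the Maxwell
distribution of $P$ gives
\begin{equation}\label{gasF}
F_{\rm gas}=\frac{e^{-q^2\lambda^2/2}}{\sqrt{1+q^2v^2\tau^2}}
=1-\tfrac12q^2\sigma^2+O(q^4).
\end{equation}

The logarithmic derivative of the joint distribution with respect to $q$ is
$(k/M)(\beta-u/\delta^2)$. For small $q$ this gives
\begin{equation}\label{gasD}
\lim_{q\to0}\frac{D_{\rm gas}}{|q|}
=\tfrac12\langle|k/M|\rangle\,\langle|\beta-u/\delta^2|\rangle
\ \ge\ \frac{v}{\pi}\sqrt{\beta^2+\delta^{-2}}=\frac2\pi\,\sigma .
\end{equation}
For the inequality, note that $\langle|a-u/\delta^2|\rangle$ is concave in $a^2$,
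because its derivative in $a$ is an error function. It therefore cannot increase when
$a=\beta$ is replaced by a centered Gaussian variable of variance $\beta^2$.

In a finite box the measured distributions converge weakly to those just used.
Hence $\limsup F\le F_{\rm gas}$ and $\liminf D\ge D_{\rm gas}$ as $\ell\to\infty$.
Measuring only the momentum shows in the same way that (\ref{R1}) is optimal.

Both terms in $\sigma$ are physical. If the gas is very cold, or the line very
sharp, then $F_{\rm gas}\to0$ and the gas measures the mass. We now show that, to
leading order, no choice of forces gives a lower fidelity than the gas.

\section{Detailed Quantum Mechanics of the Thermal Detector}

\subsection{No force spreads the thermal kernel faster than free motion}

Left and right multiplication by $X$ commute. The operator $U_t$ therefore defines a
probability distribution $\mathbb P_t$ for a pair of positions $(x,y)$, by
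\[
\mathbb P_t(x\in I,\ y\in J)=\|1_I(X)\,U_t\,1_J(X)\|_2^2 .
\]
Since $U_tU_t^\dagger=\rho$, the distribution of $x$ is the equilibrium
distribution $\mu$ of $X$ at every $t$. It may fill the tank. The difference
$\xi=x-y$, however, is microscopic.

\medskip\noindent{\bf Lemma.} {\it Let $s_t^2=\lambda^2+v^2t^2$. For all $W$, all
real $t$ and $\kappa$, and all $r\ge0$,}
\begin{equation}\label{lemma}
\mathbb E_t\,e^{\kappa\xi}\le e^{\kappa^2s_t^2/2},\qquad
\mathbb E_t\,\xi^2\le s_t^2,\qquad
\mathbb P_t(\pm\xi\ge r)\le e^{-r^2/2s_t^2}.
\end{equation}

The right-hand side of the first bound is the free-particle value. The proof
combines the exponential weights of Combes and Thomas with the gauge argument used
in Gaussian domination \cite{CT}.

\medskip\noindent{\it Proof.} We have
\[
\mathbb E_t\,e^{2\kappa\xi}=\|e^{\kappa X}U_te^{-\kappa X}\|_2^2
=Z^{-1}\|e^{-Y}\|_2^2,\qquad
Y=\Bigl(\frac\beta2+it\Bigr)\Bigl[\frac{(P+i\kappa)^2}{2M}+W\Bigr].
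\]
Completing the square, the real part of the quadratic form of $Y$ is
\begin{equation}
G=\frac\beta2\Bigl[H_k-\frac{k^2+\kappa^2}{2M}\Bigr],\qquad k=\frac{2t\kappa}{\beta},
\end{equation}
with $H_k$ as in Result 1. It follows that $\tr e^{-2G}=Ze^{2\kappa^2s_t^2}$.

It remains to show $\|e^{-Y}\|_2^2\le\tr e^{-2G}$. This is a standard inequality for
matrices \cite{Bhatia}, and the following proof covers our case. Let
$g_1\le g_2\le\cdots$ be the eigenvalues of $G$. The semigroup $e^{-\theta Y}$ is
similar to $e^{-\theta(\beta/2+it)H}$, so it is injective, and differentiable for
$\theta>0$. Apply it to $n$ orthonormal vectors and let $\Delta(\theta)$ be the Gram
determinant of the images. If $e_1,\dots,e_n$ is an orthonormal basis of their span,
the variational principle gives
\[
\frac{d}{d\theta}\ln\Delta=-2\sum_{j=1}^n\langle e_j,Ge_j\rangle\le-2\sum_{j=1}^ng_j .
\]
Thus, for every $n$, the product of the $n$ largest squared singular values of
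$e^{-Y}$ is at most $\prod_{j\le n}e^{-2g_j}$. Such inequalities for products imply
the corresponding ones for sums \cite{Bhatia}.

This proves the first bound in (\ref{lemma}). Expanding it in $\kappa$ gives the
second, and Markov's inequality with $\kappa=\pm r/s_t^2$ gives the third.
\hfill$\square$

\subsection{The detector is a mixture of confined detectors}

Choose a number $K\ge1$ with $Kv\le c/2$, and set
\begin{equation}\label{beta}
b=4K(\lambda+Kv\tau),\qquad
\eta=2\Bigl(\frac\ell b\Bigr)^2\Bigl(1+K+\frac{\ell}{c\tau}\Bigr)^{1/2}e^{-K^2/4}.
\end{equation}
Cut the detector into consecutive cells of length $b$, the last possibly shorter.
Let $Q_a$ project $X$ onto cell $a$.

\medskip\noindent{\bf Result 2.} {\it For a line (\ref{line}) there are positive
operators $\N_a(\epsilon)$, each supported in the two adjacent cells $a$ and $a+1$,
such that}
\begin{equation}\label{R2}
\Bigl\|\N-\sum_a\N_a\Bigr\|_1\le\eta .
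\end{equation}

\noindent{\it Proof.} The carrier commutes with the $Q_a$ and can be dropped. There
are three steps.

\smallskip\noindent{\it (i) Distant cells are incoherent.} Let $a'\ge a+2$ and
$L=Q_a\N Q_{a'}$. Put the origin at the center of cell $a+1$ and write
$\N=B_0B_0^\dagger$ as in (\ref{Bz}). Inserting $1=1_{X>0}+1_{X\le0}$ between $B_0$
and $B_0^\dagger$, and using $\|B_0\|_2=1$, we get
\begin{equation}\label{two}
\|L\|_1\le\|Q_aB_01_{X>0}\|_2+\|Q_{a'}B_01_{X\le0}\|_2 .
\end{equation}
The square of the second term is at most
\[
\int dt\ \mathbb E_t\bigl[f(t-x/c)^2;\ x\ge b/2,\ y\le0\bigr].
\]

The distribution of $x$ does not depend on $t$. The region $|t-x/c|>K\tau$ therefore
contributes at most the Gaussian tail $e^{-K^2/2}$.

In the remaining region $|t|\le K\tau+\ell/c$, and
\[
\xi\ge x\ge r_t\equiv\max\{b/2,\ c(|t|-K\tau)\}.
\]
Since $|t|\le K\tau+r_t/c$, we have
\[
s_t\le\lambda+Kv\tau+\frac vc\,r_t\le\frac b{4K}+\frac{r_t}{2K}\le\frac{r_t}K .
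\]
By the Lemma, the event $\xi\ge r_t$ has probability at most $e^{-K^2/2}$. As
$f^2\le1/(\sqrt{2\pi}\,\tau)$, this region contributes at most
$(K+\ell/c\tau)e^{-K^2/2}$. The first term of (\ref{two}) is the mirror image of the
second. Therefore
\begin{equation}\label{Lbound}
\|L\|_1\le2(1+K+\ell/c\tau)^{1/2}e^{-K^2/4}.
\end{equation}

\smallskip\noindent{\it (ii) The distant blocks can be removed without losing
positivity.} At each $\epsilon$ write the polar decomposition $L=O|L|$, and add to
$\N$ the positive operator
\[
(1-O)|L|(1-O)^\dagger=|L|+|L^\dagger|-L-L^\dagger .
\]
It cancels the blocks $L$ and $L^\dagger$, and otherwise changes only the diagonal
blocks $a$ and $a'$. Its trace is $2\|L\|_1$. Do this for all pairs with $a'\ge a+2$,
of which there are at most $(\ell/b)^2/2$. The result $\N'$ is positive and block
tridiagonal, and (\ref{Lbound}) gives $\|\N'-\N\|_1\le\eta$.

\smallskip\noindent{\it (iii) A positive tridiagonal operator is a sum of positive
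local pieces.} This is a form of the Cholesky decomposition \cite{AHMR}. At each
$\epsilon$ let $S=\sqrt{\N'}$. Let $\Pi_a$ project onto the closure of the range of
$S(Q_1+\dots+Q_a)$, with $\Pi_0=0$, and define
\[
\N_a=S(\Pi_a-\Pi_{a-1})S\ge0 .
\]
These operators sum to $\N'$. If $a'<a$, the range of $SQ_{a'}$ lies in that of
$\Pi_{a-1}$. If $a'\ge a+2$, then $(Q_1+\dots+Q_a)S^2Q_{a'}=0$, and so
$\Pi_aSQ_{a'}=0$. In both cases $\N_aQ_{a'}=0$. Hence $\N_a$ is supported in cells
$a$ and $a+1$. \hfill$\square$

\medskip
Each $\N_a$ vanishes exactly outside an interval of length $2b$. This is the strict
confinement postulated in Ref.~\cite{Lip2}, now derived from equilibrium and on a
microscopic scale.

\subsection{The bound on which-path information}

Consider two mass eigenstates, described by lines with the same $E_0$ and $\tau$.
Their momenta differ by $q$ and their group velocities are $c_1$ and $c_2$. Any
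delay between the two packets drops out of (\ref{N}). Use $c=\min(c_1,c_2)$ in
(\ref{beta}), and let $\zeta=bv/\sigma c$.

\medskip\noindent{\bf Result 3.} {\it For every $W$:

(a) Without retardation, $F\ge1-\frac12q^2\sigma^2$ for every $\ell$.

(b) With retardation, if $\zeta\le1/8$,}
\begin{equation}\label{R3}
D\le\Bigl[(1+3\zeta^{2/3})\,|q|+\frac{c\,\delta}{v}\Bigl|\frac1{c_1}-\frac1{c_2}\Bigr|\Bigr]\sigma+3\eta .
\end{equation}

By (\ref{gasF}) the coefficient in (a) cannot be improved. By (\ref{gasD}) the
leading term $|q|\sigma$ in (b) cannot be lowered by more than a factor $\pi/2$.
For neutrinos $|1/c_1-1/c_2|\approx|q|/E_0$, which makes the second term in the
bracket a small correction. The size $\ell$ appears only in $\eta$.

\medskip\noindent{\it Proof.} Let $B_{1z}$ and $B_{2z}$ be given by (\ref{Bz}) with
speeds $c_1$ and $c_2$. Define
\[
\tilde B_{1z}=e^{iqX}B_{1z},\qquad \tilde B_{2z}=B_{2z}e^{iqX},\qquad
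C_z=\tilde B_{1z}-\tilde B_{2z}.
\]
A unitary factor on the right does not change $BB^\dagger$. Up to a common unitary,
the two states are thus $\N^{(j)}=\tilde B_{jz}\tilde B_{jz}^\dagger$ for every $z$.
The Lemma gives
\begin{equation}\label{comm}
\|[e^{iqX},U_t]\|_2^2=\mathbb E_t|e^{iq\xi}-1|^2\le q^2s_t^2 .
\end{equation}

(a) Here $\|C_z\|_2^2\le q^2\int dt\,f(t)^2s_t^2=q^2\sigma^2$. Uhlmann's theorem
\cite{Fid} gives
$F\ge{\rm Re}\tr\tilde B_{2z}^\dagger\tilde B_{1z}=1-\frac12\|C_z\|_2^2$.

(b) Since $b\ge4K\sigma$, the hypothesis implies $Kv\le c/2$, so Result 2 applies to
both lines. Let $I_z$ and $J_z$ be intervals centered at $z$, of lengths $d$ and
$d'=d+4b$. We use the same symbols for the projections of $X$ onto them. Define the
averaging map
\[
\mathcal A(Y)=\frac1d\int dz\ I_z\,Y\,J_z .
\]
It multiplies the kernel $Y(x,x')$ by a trapezoidal function of $x-x'$ that equals
$1$ for $|x-x'|\le2b$. It therefore leaves each $\N_a$ unchanged. Factoring $Y$ into
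two Hilbert--Schmidt operators and using the Cauchy--Schwarz inequality in $z$ gives
$\|\mathcal A(Y)\|_1\le\gamma\|Y\|_1$, with $\gamma=\sqrt{d'/d}$. By Result 2,
\begin{equation}\label{split}
2D\le\|\mathcal A(\N^{(1)}-\N^{(2)})\|_1+2(1+\gamma)\eta .
\end{equation}

Under the integral defining $\mathcal A$ we now use the clock set at $z$:
\begin{equation}\label{diff}
\N^{(1)}-\N^{(2)}=C_z\tilde B_{1z}^\dagger+\tilde B_{2z}C_z^\dagger .
\end{equation}
We have $\|I_z\tilde B_{jz}\|_2^2=\mu(I_z)$, whose integral over $z$ is $d$. To
estimate $C_z$, write
\[
C_z=[e^{iqX},B_{1z}]+(B_{1z}-B_{2z})e^{iqX}.
\]
At fixed $x$, the integral over $z$ is an integral over $w=x-z$ from $-d/2$ to $d/2$.
By (\ref{comm}), the first term contributes to $\int dz\,\|I_zC_z\|_2^2$ at most
\[
q^2\int_{-d/2}^{d/2}dw\int dt\,f(t-w/c_1)^2s_t^2
\le q^2d\,\Bigl(\sigma^2+\frac{v^2d^2}{12c^2}\Bigr).
\]
For the second term, $\|f'\|_{L^2}=\delta$ gives
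$\int dt\,|f(t-w/c_1)-f(t-w/c_2)|^2\le\delta^2w^2(1/c_1-1/c_2)^2$. The triangle
inequality then yields
\[
\Bigl(\frac1d\int dz\,\|I_zC_z\|_2^2\Bigr)^{1/2}\le\Theta(d)\equiv
|q|\sqrt{\sigma^2+\frac{v^2d^2}{12c^2}}
+\frac{\delta\,d}{\sqrt{12}}\Bigl|\frac1{c_1}-\frac1{c_2}\Bigr| .
\]
The same estimates hold for $J_z$, with $d'$ in place of $d$. Inserting
(\ref{diff}) in (\ref{split}) and using Cauchy--Schwarz once more,
\begin{equation}
D\le\gamma\,\Theta(d')+(1+\gamma)\eta .
\end{equation}

Finally choose $d=\zeta^{1/3}\sigma c/v$, and put $h=\zeta^{2/3}\le1/4$. Then
\[
\gamma=\sqrt{1+4h}\le\min(1+2h,\sqrt2),\qquad vd'/c\sigma\le2\sqrt h\le1 .
\]
Since $(1+2h)\sqrt{1+h/3}\le1+3h$, we obtain (\ref{R3}). \hfill$\square$

\medskip
The lines (\ref{line}) do not spread as they cross the detector. If the true
dispersion relations satisfy $|p_j''(E)|\le\kappa_2$, Taylor's theorem changes each
$B$ by at most $(\sqrt3/4)\kappa_2\ell\delta^2$ in norm. This adds at most
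$\kappa_2\ell\delta^2$ to (\ref{R3}). For a mixture of lines, $D$ is at most the
average of the bound, by convexity.

\subsection{Counting rates}

Now let the beam be a coherent superposition of any number of masses,
\[
\psi_E(x)=\sqrt{\Phi(E)}\;e^{iEx/c}A(E,x),\qquad |A|\le1 ,
\]
where $c$ is the speed of light. The function $A$ is the ordinary oscillation
amplitude at the point $x$, in vacuum or after any passage through matter. Suppose
that $|\partial_xA|\le\kappa_x$ and $|\partial_EA|\le\kappa_E$. (In applications $A$
is held fixed below the lowest energy at which there is any flux.) Let $\Phi$ be a
mixture of lines of width $\delta$, whose centers have the normalized distribution
$\Phi_0$. Let $x_a$ be the right end of cell $a$.

\medskip\noindent{\bf Result 4.} {\it There are weights $r_k(E,a)\ge0$, independent
of $A$ and hence of the masses, the mixing and the baseline, such that}
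\begin{equation}\label{R4}
\sum_k\Bigl|\,n_k-\int dE\,\Phi_0(E)\sum_a r_k(E,a)\,|A(E,x_a)|^2\Bigr|
\le\Gamma\bigl[\,2\delta\kappa_E+2b\kappa_x(1+\eta)+\eta\,\bigr].
\end{equation}

\noindent{\it Proof.} By linearity it suffices to treat one line, centered at $E_0$.
Replacing $A(E,x)$ by $g(x)=A(E_0,x)$ changes $B$ by at most $\delta\kappa_E$, and
hence $\N$ by at most $2\delta\kappa_E$. The state is now $g(X)\N g(X)^\dagger$,
where $\N$ belongs to the line (\ref{line}) with $p=E_0/c$. Replacing this $\N$ by
$\sum_a\N_a$ costs at most $\eta$. On the support of $\N_a$ we have
$|g(x)-g(x_a)|\le b\kappa_x$, and so
\[
\|g\N_ag^\dagger-|g(x_a)|^2\N_a\|_1\le2b\kappa_x\tr\N_a .
\]
The traces sum to at most $1+\eta$. Define
$r_k(E_0,a)=\int d\epsilon\,\tr R_k\N_a$ and apply (\ref{yield}). \hfill$\square$

\medskip
An extended or partly incoherent source produces a mixture of such beams, and
(\ref{R4}) holds for the mixture by averaging.

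\section{Conclusions}

\subsection{What follows from quantum mechanics and equilibrium}

A thermal detector keeps almost no record of the neutrino mass when $q\sigma\ll1$.
This holds whatever the forces in the medium, and even when the struck nucleus is
spread over many oscillation lengths. No mean free path or wave packet for the
nucleus has to be estimated.

The overlap (\ref{lip}) can be small while $F$ is close to one. By Result 4, the
loss of contrast is then an ordinary average over the energy and the vertex
position. It can be undone to the extent that the experiment resolves them. The
weights in (\ref{R4}) do not depend on the baseline. A dependence of the yield on
baseline at fixed flux and direction, beyond the stated errors, must therefore come
from the oscillation probability itself.

Emission into a given neutrino mode is described by (\ref{B}) with $\psi$ replaced
by its complex conjugate. Results 2 and 3 thus apply also to a thermalized parent
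nucleus, with $\delta$ the width of the energy window in which the neutrino is
counted.

\subsection{What has been assumed}

The nucleus is nonrelativistic before the event and is treated as a point, with its
internal structure contained in $V(\epsilon)$. It is also labeled. Exchange with
identical nuclei and interference between events on different nuclei are neglected,
as in Ref.~\cite{Lip}. Degenerate targets such as a condensate are therefore not
covered, nor are parents that decay in flight.

The errors in the yields are measured against the largest yield $\Gamma$. They give
no relative control of extremely rare classes of events. The spectrum $\Phi$ is an
input, so the results do not determine the line shape of a source.

\subsection{What remains open}

The best coefficient of $|q|\sigma$ in the bound on $D$ lies between $2/\pi$ and
$1$, and we have not determined it. We also do not know how far the factors of $K$
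in the cell size $b$ can be reduced.

\subsection{Characteristic numbers}

Take oxygen nuclei, $M=14.9$~GeV, in a water tank with $\ell=40$~m at
$T=0.025$~eV. Resolve the beam into lines with $\delta=T$, and choose $K=20$. Then
\begin{gather*}
\lambda=v\tau=5.1\times10^{-12}\ {\rm m},\qquad
\sigma=7.2\times10^{-12}\ {\rm m},\qquad v/c=1.3\times10^{-6},\\
b=8.6\ {\rm nm},\qquad 3\zeta^{2/3}=0.04,\qquad \eta<10^{-20}.
\end{gather*}
The length that enters (\ref{lip}) for a nucleus spread through this tank is
$\ell/\sqrt{12}\approx12$~m. It exceeds $\sigma$ by twelve orders of magnitude.

For atmospheric neutrinos take $E=1$~GeV and squared masses $0$ and
$2.5\times10^{-3}$~eV$^2$. Then $q=6.3\times10^{-6}$~m$^{-1}$, and (\ref{R3}) gives
$D<5\times10^{-17}$. For vacuum oscillations over the diameter of the earth, the
bracket in (\ref{R4}) is below $10^{-8}$.

Finally take the example of Ref.~\cite{Lip}, with $E=30$~MeV and masses of $1$ and
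$2$~eV. Now $q=\Delta m^2/2E=0.25$~m$^{-1}$ and $q\ell=10$, so the localization
condition fails in this tank and (\ref{lip}) guarantees nothing. Equation
(\ref{R3}) still gives $D<2\times10^{-12}$. For baselines up to $100$~m, the bracket
in (\ref{R4}) is below $10^{-7}$. The spreading term $\kappa_2\ell\delta^2$ is
negligible in both examples.

\end{document}
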